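\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pd}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\td}{\widetilde{\delta}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}


\begin{document}

\title{{\bf Optimal reduction of systems of first-order differential equations via $\Lambda$-symmetries}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent{\bf Abstract}

A $\La$-symmetry of a system of $q$ first-order ODE's may remove a variable from some of the equations. We determine how far reductions of this kind can be carried and how many integrations they require. To any prescription of which variables may occur in which equations we attach an integer $d$, read off a directed graph. Every smooth system can be brought explicitly to the prescribed form once $d$ first integrals are known. For a generic system, fewer than $d$ integrations along the trajectories never suffice, even if quadratures and ODE's in all other directions are granted for free. In particular, the least number of occurrences of the dependent variables which can be reached without integration is $2q-1$, whereas a $\la$-symmetry, a $\sigma$-symmetry of rank $r$ and an exact symmetry require exactly $q-1$, $q-r$ and $q$ integrations.

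\section{Introduction}

A Lie symmetry of a system of first-order ordinary differential equations (ODE's) provides coordinates in which one variable $z$ is absent from all right-hand sides \cite{Ol}. The $\la$-symmetries of Muriel and Romero \cite{MR1,MR2} remove $z$ from all equations but its own. Cicogna \cite{Ci} replaced the function $\la$ by a matrix $\La$. He showed that the dependence of each equation on $z$ is then measured by a coefficient $M_a$ computed from $\La$, so that $z$ disappears from the equations with $M_a=0$. This leaves open which of these coefficients can be made to vanish for a given system, and by what means.

Later work has enlarged the supply of sufficient conditions (see \cite{Ga} for an early survey). The $\sigma$-symmetries of Cicogna, Gaeta and Walcher \cite{CGW1,CGW2} remove several variables at once and, locally, account for all reductions to a smaller system (see also \cite{HW}). The $C^\infty$-structures of \cite{PRMR} split the integration into a sequence of Pfaffian equations. All these objects exist locally by the straightening theorem, so that the real question is how hard they are to find. It is remarked in \cite{CGW1} that finding a reducing map seems as hard as finding a symmetry. On the negative side, there are irreducibility theorems for special and for generic algebraic ODE's \cite{Ca,DF}, but these do not concern the occurrence of variables in a system which remains fully coupled. Closer in spirit is Tsui's theorem \cite{Ts} on the number of coefficients which gauge transformations can eliminate from the general linear system.

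In this paper we consider all the reductions which can be described by removing variables from equations. We attach to each of them a combinatorial \emph{defect}, and prove that for generic systems it is exactly the number of integrations along the trajectories which the reduction requires (Theorem 3). The upper bound is an explicit construction, valid for every smooth system with no assumption of symmetry (Theorem 1). The lower bound applies also to generic equations of higher order. It gives the exact difficulty of the reductions in \cite{MR2,Ci,CGW1,CGW2}, and thus a precise form of the remark in \cite{CGW1}.

Several ingredients are borrowed. The construction extends the classical passage from a system to a single equation of order $q$ (see e.g.\ \cite{ELH,CGW1}). The graph condition is modelled on accessibility in structural control theory \cite{Li,Co}. The lower bound uses Johnson's differential structure on K\"ahler differentials \cite{Jo}, and the role played in it by torsion is familiar from linear control theory \cite{Fl}.

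\section{Systems of ODE's and their patterns}

Consider a smooth dynamical system (DS) and its vector field,
\begin{equation}\label{DS}
\dot u_a=f_a(t,u)\quad(a=1,\dots,q),\qquad D=\pd_0+\sum_a f_a\pd_a ,
\end{equation}
where $\pd_0=\pd/\pd t$ and $\pd_a=\pd/\pd u_a$, and put $J=\pd f/\pd u$. The characteristic of a vector field $X=\tau\pd_0+\sum\varphi_a\pd_a$, restricted to the system, is $Q=\varphi-\tau f$. The $\La$-prolongation of \cite{Ci} adds $\sum(\La Q)_a\pd/\pd\dot u_a$ to the standard one, and so $X$ is a $\La$-symmetry of (\ref{DS}) if and only if
\begin{equation}\label{det}
JQ-DQ=\La Q .
\end{equation}
The left-hand side is the characteristic of $[X,D]$.

By a \emph{change of variables} we mean functions $\eta,w_1,\dots,w_q$ of $(t,u)$ with nonzero Jacobian and with $\rho:=D\eta\neq0$. Taking $\eta$ as the independent variable, the system becomes $w_a'=g_a$, where $g_a=Dw_a/\rho$. We put
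\[
X_0=\frac{\pd}{\pd\eta},\qquad X_b=\frac{\pd}{\pd w_b},\qquad
E=\rho^{-1}D=X_0+\sum_a g_aX_a,\qquad M_{ab}=X_b\,g_a .
\]
Let $P$ be the matrix whose columns are the characteristics of $X_1,\dots,X_q$, so that $X_b=\tau_bD+\sum_jP_{jb}\pd_j$. Applying to this equality the form $dw_a-g_a\,d\eta$, which annihilates $D$, we see that $P$ is invertible and
\begin{equation}\label{Pinv}
(P^{-1})_{aj}=\pd_jw_a-g_a\,\pd_j\eta .
\end{equation}
Taking characteristics in $[X_b,E]=\sum_aM_{ab}X_a$ gives $JP-D(P)=\rho PM$. As an identity between differential operators, this reads
\begin{equation}\label{gauge}
(D-J)\circ P=\rho P\circ(E-M).
\end{equation}
By (\ref{det}), $X_1,\dots,X_q$ are then commuting $\La$-symmetries with the common matrix $\La=\rho PMP^{-1}$, in agreement with the gauge interpretation of twisted symmetries \cite{Ga}. The $b$-th column of $M=\rho^{-1}P^{-1}\La P$ consists of the coefficients which \cite{Ci} associates to $X_b$, with $z=w_b$. The reducing power of these $\La$-symmetries lies therefore entirely in the zeros of $M$.

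\medskip
A \emph{pattern} is a directed graph $G$ on $\{1,\dots,q\}$, loops being allowed. An arrow $b\to a$ means that $w_b$ may occur in the $a$-th equation. A change of variables \emph{attains} $G$ if $M_{ab}=0$ whenever $b\to a$ is not an arrow. The dependence on $\eta$ is unrestricted.

Call a vertex $a$ \emph{complete} if $b\to a$ for all $b$, including $b=a$. Let $R$ be the set of the complete vertices and of all vertices which can be reached from them by directed paths, and let $U$ be its complement. The \emph{defect} of $G$ is
\[
d(G)=|U| .
\]
In particular $d(G)=q$ if every equation omits some variable. By definition,
\begin{equation}\label{U}
\text{no vertex of $U$ is complete, and no arrow goes from $R$ to $U$.}
\end{equation}

Let us show how to attain $G$, with $\eta=t$, given $d=d(G)$ first integrals whose differentials with respect to $u$ are independent at a given point. We take these integrals as the $w_a$ with $a\in U$. If $d=q$ nothing else is needed. Otherwise put $n=q-d$, and number the $u_j$ so that $u_1,\dots,u_n$ complete the integrals to a system of coordinates in $u$-space.

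Choose a complete vertex $o$. It has an arrow to every other complete vertex, so all of $R$ can be reached from $o$. Thus $G$ contains a tree with vertex set $R$ and root $o$, with arrows $\pi(a)\to a$ for $a\neq o$. Choose distinct real numbers $\nu_a$ for $a\in R\setminus\{o\}$, and put $\nu_o=0$. Let $\Gamma(a)$ be the set of vertices on the path from $o$ to $a$ in the tree, ends included, and define
\[
\psi_a(s)=\prod_{b\in R\setminus\Gamma(a)}(s-\nu_b),\qquad\text{so that}\qquad
(s-\nu_a)\psi_a=\psi_{\pi(a)}\quad(a\neq o).
\]
These $n$ polynomials are a basis of the polynomials of degree $<n$. Indeed, in a nontrivial linear relation take a vertex $a$ of maximal depth with nonzero coefficient. Then $a\neq o$, and evaluation at $\nu_a$ gives a contradiction, because $\psi_b(\nu_a)\neq0$ exactly when $a\in\Gamma(b)$. For any function $y(t,u)$, the functions
\begin{equation}\label{w}
w_a=e^{-\nu_at}\,\psi_a(D)\,y\qquad(a\in R)
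\end{equation}
satisfy $Dw_a=e^{(\nu_{\pi(a)}-\nu_a)t}w_{\pi(a)}$ for $a\ne o$. They are obtained from $y,Dy,\dots,D^{n-1}y$ by an invertible matrix depending only on $t$.

It remains to choose $y$. Let $c_1(s),\dots,c_n(s)$ be the functions $\cos js,\ \sin js$ with $1\le j\le n/2$, together with $1$ if $n$ is odd. Their Wronskian matrix $V(s)$ is periodic and everywhere invertible, so $V^{-1}$ is bounded. For $\omega\geq1$ put
\begin{equation}\label{y}
y=\sum_{j=1}^n c_j(\omega t)\,u_j .
\end{equation}
The Leibniz rule gives
\[
\big(y,\ \omega^{-1}Dy,\ \dots,\ \omega^{1-n}D^{n-1}y\big)^T
=V(\omega t)\,\big((u_1,\dots,u_n)^T+\omega^{-1}H\big).
\]
The components of $H$ are linear combinations of the $D^lf_j$ with $0\le l\le n-2$, whose coefficients depend only on $t,\omega$ and are uniformly bounded. Hence the Jacobian of $w$ with respect to $u$ is nonzero at the given point when $\omega$ is large. If $d=0$ and the $u$-Jacobians of the $D^lf$ are bounded, then $\|\omega^{-1}\pd H/\pd u\|\le1/2$ for large $\omega$, and $u\mapsto u+\omega^{-1}H$ is injective on convex sets. We have proved:

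\head{Theorem 1.} {\it Let $G$ be any pattern and (\ref{DS}) any smooth DS. Given $d(G)$ independent first integrals near a point, formulas (\ref{w}) and (\ref{y}) with $\omega$ large complete them to a change of variables, near that point, which attains $G$. The system becomes
\[
\dot w_a=0\ \ (a\in U),\qquad
\dot w_a=e^{(\nu_{\pi(a)}-\nu_a)t}\,w_{\pi(a)}\ \ (a\in R\setminus\{o\}),\qquad
\dot w_o=g_o(t,w),
\]
the last two groups being absent if $d(G)=q$. If $d(G)=0$, only derivatives of $f$ of order $\le q-2$ are used. In this case $u\mapsto w$ is a diffeomorphism of $\mathcal O$ onto its image for all $t\in I$, provided that $\mathcal O$ is open and convex, the $u$-Jacobians of $f,Df,\dots,D^{q-2}f$ are bounded on $I\times\mathcal O$, and $\omega$ is large.}

\medskip
See Examples 1 and 2 for two reduced forms with $q=3$.

\section{Obstructions to the reduction}

To see that the first integrals in Theorem 1 cannot be dispensed with, we let the system vary. Equations of higher order can be treated at the same time. Fix a set $S\subseteq\{1,\dots,q\}$ containing $q$, and consider the class of systems
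\begin{equation}\label{class}
f_a=u_{a+1}\quad(a\notin S),\qquad f_a=F_a(t,u)\quad(a\in S),
\end{equation}
with arbitrary functions $F_a$. For $S=\{1,\dots,q\}$ these are all DS's, and for $S=\{q\}$ they are all explicit scalar equations of order $q$. Let $\iota$ be the $q\times|S|$ matrix formed by the columns of the identity with index in $S$.

Suppose that a change of variables attains $G$. Let $\cE=E-M_{UU}$ be the $U\times U$ block of $E-M$, and let $B$ consist of the rows of $(\rho P)^{-1}\iota$ with index in $U$. By (\ref{U}), the rows of $E-M$ with index in $U$ vanish outside the block $\cE$.

We first claim that there are matrices of differential operators $W_1,W_2$ with
\begin{equation}\label{bez}
\cE\,W_1+B\,W_2=I .
\end{equation}
Given a vector $h$ of $q$ functions, define $x=K_1h$ by $x_1=0$ and $x_{a+1}=Dx_a-h_a$. For $a\notin S$ the $a$-th component of $(D-J)x$ is $Dx_a-x_{a+1}=h_a$. Therefore $(D-J)K_1+\iota K_2=I$ for some operator $K_2$. By (\ref{gauge}),
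\[
(E-M)\circ P^{-1}K_1\circ\rho P+(\rho P)^{-1}\iota\,K_2\circ\rho P=I ,
\]
and the $U\times U$ block of this identity is (\ref{bez}).

Let now $\delta$ denote the first variation with respect to $F$ at fixed $(t,u)$, and suppose that $G$ remains attained as $F$ varies. We use only the following rules: $\delta$ is a derivation, it annihilates $t,u$ and the constants, and it commutes with the $\pd_i$. Write $w_0=\eta$ and introduce the variation at fixed new coordinates,
\[
\td v=\delta v-\sum_{i=0}^q(X_iv)\,\delta w_i .
\]
This commutes with each $X_b$. Indeed, expanding $X_b$ in the $\pd_i$ shows that $\delta(X_bv)-X_b\delta v=\sum_i(X_iv)\,\zeta_i$ with $\zeta_i$ independent of $v$. The choice $v=w_i$ gives $\zeta_i=-X_b\delta w_i$. As the $X_i$ commute, $\td(X_bv)=X_b\td v$ follows. Put
\[
\gamma_a=\td g_a,\qquad \xi_a=\delta w_a-g_a\,\delta\eta .
\]
Then $X_b\gamma_a=\td M_{ab}$, and by (\ref{U})
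\begin{equation}\label{tors}
\text{for each $a\in U$ there is a $b$ such that }X_b\gamma_a=0 .
\end{equation}
Next we vary the relation $\rho g_a=Dw_a$, using $\delta(Dv)=D\delta v+\sum_j(\pd_jv)\delta f_j$ and (\ref{Pinv}). The result is
\[
\delta g_a=E\xi_a+(Eg_a)\,\delta\eta+\big((\rho P)^{-1}\delta f\big)_a .
\]
Since $Eg_a=X_0g_a+\sum_bM_{ab}g_b$, this says that $\gamma=(E-M)\xi+(\rho P)^{-1}\delta f$. Finally $\delta f=\iota\,\delta F$, and the rows with index in $U$ give
\begin{equation}\label{var}
\gamma_U=\cE\,\xi_U+B\,\delta F .
\end{equation}

As a first application, let $\eta,w$ be given by a \emph{formula of order $\ell$}, i.e.\ by smooth functions of $t,u$ and of the derivatives of $F$ of order $\le\ell$. Then $M$ depends on the $(\ell+2)$-jet of $F$. Suppose that the formula is a change of variables attaining $G$ on a nonempty open set of such jets. Fix an $F$ whose jets, over some open set of points $(t,u)$, belong to this set. All the variations above are then linear differential operators acting on the arbitrary function $\delta F$.

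If a nonzero matrix of differential operators is composed on the left with a nowhere vanishing vector field plus terms of order zero, its order increases by one, because its principal symbol is multiplied by a nonzero linear form. We use this three times. First, (\ref{tors}) gives $\gamma_U=0$. Second, (\ref{var}) now shows that $\cE\xi_U$ has no terms of positive order, so $\xi_U=0$ and $B=0$. Third, (\ref{bez}) becomes $\cE W_1=I$, which is impossible unless $U$ is empty. Together with Theorem 1, this gives:

\head{Theorem 2.} {\it In each class (\ref{class}), a pattern $G$ is attained on some nonempty open set of jets by a smooth formula of finite order if and only if $d(G)=0$.}

\section{The case of generic systems}

We now pass to a single system, allow differential equations to be solved in the construction of $\eta,w$, and count the integrations.

An analytic system (\ref{class}) is called \emph{generic} if the $F_a$ and all their partial derivatives are algebraically independent over $k=\C(t,u)$. Among entire maps $F$ this property is generic in the sense of Baire. Indeed, given finitely many distinct monomials in $t,u$ and the derivatives of $F$, choose as many jets, at distinct points, for which the matrix of their values is nonsingular. The determinant of the corresponding matrix for $F$, at those points, is a continuous polynomial function of $F$. By Hermite interpolation it is not identically zero, so it is nonzero on an open dense set. There are countably many lists of monomials.

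We use differential fields with the commuting derivations $\pd_0,\dots,\pd_q$. One may think of fields of meromorphic functions on a connected open set, which is shrunk when necessary, but the lower bound will hold for abstract fields as well. The symbol of $\pd_i$ is denoted by $p_i$, and that of $D$ by
\[
\chi=p_0+\sum_af_a\,p_a .
\]
A \emph{procedure} is a tower $k\langle F\rangle=L_0\subseteq L_1\subseteq\dots\subseteq L_n=L$ of the following kind. The field $L_i$ is generated over $L_{i-1}$ by some elements $v_1,\dots,v_m$ and their derivatives. These elements satisfy $m$ polynomial differential equations $\Theta_j(v)=0$ with coefficients in $L_{i-1}$, of orders $\le n_j$, whose characteristic determinant
\begin{equation}\label{char}
\det\Big(\sum_{|\alpha|=n_j}\frac{\pd\Theta_j}{\pd(\pd^\alpha v_l)}(v)\,p^\alpha\Big)_{j,l}\ \in L[p]
\end{equation}
is nonzero. The \emph{cost} of the step is the exponent of $\chi$ in (\ref{char}), and the cost of the procedure is the sum over its steps. The procedure attains $G$ if some change of variables with $\eta,w_a\in L$ does.

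For instance, let $Y\ne0$ be a vector field with coefficients in $L_{i-1}$, and adjoin a solution of $m$ ODE's along $Y$,
\begin{equation}\label{ode}
Yv_j=\Phi_j(v_1,\dots,v_m)\qquad(j=1,\dots,m),
\end{equation}
with $\Phi_j$ rational over $L_{i-1}$. The cost is $m$ if $Y$ is parallel to $D$, and $0$ otherwise. So the cost counts the integrations along the trajectories, and a first integral can be adjoined at cost $1$. Algebraic equations are free, and so are all determined systems of partial differential equations whose characteristic determinant is not divisible by $\chi$. In each step any solution may be chosen, however special.

By Theorem 1, $G$ can be attained at cost $d(G)$, because the exponential and trigonometric functions of $t$ are adjoined by the free step $\pd_1v=0$. We prove in three stages that no procedure does better.

\head{A multiplicity.} Let $\cD=L[\pd_0,\dots,\pd_q]$ be the ring of linear differential operators over $L$, filtered by order. Its graded ring is $L[p]$. Hence $\cD$ is a Noetherian domain and satisfies the Ore condition, so the torsion elements of a left $\cD$-module form a submodule.

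We use the following standard facts \cite[Appendix D.3]{HTT}. For a finitely generated $\cD$-module $N$ with a good filtration, the support of the $L[p]$-module $\operatorname{gr}N$, and its lengths at the minimal primes of the support, do not depend on the filtration. In a short exact sequence the support of the middle term is the union of the other two, and the lengths at its minimal primes are additive.

Call $N$ \emph{small} if a nonzero polynomial annihilates $\operatorname{gr}N$, and in this case let $\mu(N)$ be the length of $\operatorname{gr}N$ at the prime $(\chi)$. This prime has height one, so it is either minimal in the support or outside it. Thus submodules, quotients and extensions of small modules are small, and $\mu$ is additive. A small module is torsion, since it cannot contain a copy of $\cD$.

\head{The multiplicity produced by a procedure.} Let $\Omega=\Omega_{L/k}$ be the space of K\"ahler differentials and $\delta:L\to\Omega$ the universal derivation. There is a unique $\cD$-module structure on $\Omega$, extending its $L$-linear structure, such that $\pd_i\delta v=\delta\pd_iv$ \cite{Jo}. Let $\Omega_i$ be the $L$-span of $\delta L_i$. It is a submodule, and $\Omega_n=\Omega$. In characteristic zero, algebraically independent elements have linearly independent differentials. So genericity implies that
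\begin{equation}\label{free}
\Omega_0\ \text{is a free $\cD$-module with basis }\delta F_a,\ a\in S .
\end{equation}

The module $\Omega_i/\Omega_{i-1}$ is generated by $\delta v_1,\dots,\delta v_m$, which satisfy in it the linearized equations
\[
\sum_{l,\alpha}\frac{\pd\Theta_j}{\pd(\pd^\alpha v_l)}(v)\ \pd^\alpha\delta v_l=0 .
\]
For the filtration defined by these generators, its graded module is therefore a quotient of $L[p]^m$ modulo the rows of the matrix in (\ref{char}). The latter module is annihilated by the determinant. Its length over the discrete valuation ring $L[p]_{(\chi)}$ is the exponent of $\chi$ in the determinant. By additivity, $\Omega/\Omega_0$ is small and
\begin{equation}\label{upper}
\mu(\Omega/\Omega_0)\ \le\ \text{cost of the procedure}.
\end{equation}

\head{The multiplicity required by a pattern.} Suppose that $\eta,w_a\in L$ attain $G$. The derivation $\delta$ obeys the rules used in Section 3, so (\ref{bez}) holds over $\cD$, and (\ref{tors}), (\ref{var}) hold in $\Omega$. Let $T$ be the torsion submodule of $\Omega$. Then $T\cap\Omega_0=0$ by (\ref{free}), and (\ref{tors}), (\ref{var}) give
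\begin{equation}\label{modT}
\cE\,\xi_U\equiv-B\,\delta F\pmod T .
\end{equation}
Regard the elements of $\cD^U$ as rows and put $N=\cD^U/\cD^U\cE$. Right multiplication by $\cE$ multiplies the principal symbol of a row by $\chi/\rho$. Hence $\operatorname{gr}N=(L[p]/(\chi))^U$, so that $N$ is small and $\mu(N)=d(G)$. By (\ref{modT}), $A\mapsto A\xi_U$ defines a homomorphism
\begin{equation}\label{emb}
N\longrightarrow\Omega/(\Omega_0+T).
\end{equation}

This homomorphism is injective. Suppose that $A\xi_U\equiv C\,\delta F\pmod T$ for a row $C\in\cD^S$. As $N$ is torsion, there are $0\neq\theta\in\cD$ and $A'\in\cD^U$ with $\theta A=A'\cE$. By (\ref{modT}) we have $(\theta C+A'B)\,\delta F\in T$, and so $\theta C=-A'B$ by (\ref{free}). Multiplying (\ref{bez}) on the left by $A'$ we obtain
\[
A'=A'\cE W_1+A'BW_2=\theta\,(AW_1-CW_2).
\]
Thus $\theta A=\theta(AW_1-CW_2)\cE$. Cancelling $\theta$ gives $A\in\cD^U\cE$, as required.

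The target of (\ref{emb}) is a quotient of $\Omega/\Omega_0$, so $d(G)=\mu(N)\le\mu(\Omega/\Omega_0)$. Comparison with (\ref{upper}) completes the proof of our main result.

\head{Theorem 3.} {\it For every generic system in any class (\ref{class}) and every pattern $G$, the least cost of a procedure attaining $G$ is exactly the defect $d(G)$.}

\medskip
We can now compare the known kinds of reduction. Following \cite{CGW1}, by a $\sigma$-symmetry of rank $r$, $1\le r<q$, we mean vector fields $Y_1,\dots,Y_r$ in involution such that $D,Y_1,\dots,Y_r$ are independent and each $[Y_i,D]$ lies in their span. The case $r=1$ is that of a $\la$-symmetry. An exact symmetry is a field $Y$, not parallel to $D$, such that $[Y,D]$ is a multiple of $D$.

\head{Corollary 1.} {\it For a generic system with $q\geq2$ the following hold.

{\rm(a)} At cost at most $m$, where $0\le m<q$, the least attainable number of nonzero entries of $M$ is $2q-1-m$. For $m=0$ the optimal patterns are the rooted trees with the root made complete.

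{\rm(b)} Let $z=w_q$ be required to disappear from the equations with index in a set $Z$. The least cost is $q$ if $Z=\{1,\dots,q\}$, it is $q-1$ if $Z=\{1,\dots,q-1\}$, and it is $0$ in all other cases.

{\rm(c)} The least cost of a procedure in meromorphic functions which produces the coefficients of a $\sigma$-symmetry of rank $r$ is $q-r$. For an exact symmetry it is $q$.}

\medskip
Indeed, a pattern of defect $d<q$ has $q$ arrows into a complete vertex, and at least one into each of the other $q-d-1$ vertices of $R$. The patterns appearing in Theorem 1 have no other arrows. This proves (a).

In (b), the complete vertices are those outside $Z$. If there is one different from $q$, it has an arrow to every vertex and $d=0$. In the two remaining cases $R$ is empty or equal to $\{q\}$.

For (c), the Frobenius theorem gives independent common invariants $\eta,w_1,\dots,w_{q-r}$ of the $Y_i$, with $D\eta\neq0$. They are adjoined by the free steps $Y_1v=0$, and we complete them to coordinates using $r$ of the variables $t,u$. If $\kappa_i$ is the coefficient of $D$ in $[Y_i,D]$, each invariant $v$ satisfies $Y_iDv=\kappa_iDv$. So $g_1,\dots,g_{q-r}$ are invariants, and a pattern of defect $q-r$ is attained. For an exact symmetry we adjoin also a solution of $Yz=1$, again for free. The same computation shows that no equation contains $z$, which is a pattern of defect $q$. Conversely, in coordinates consisting of $t$, of $q-r$ first integrals and of $r$ of the $u_a$, the last $r$ coordinate fields form a $\sigma$-symmetry. In coordinates consisting of $t$ and $q$ first integrals, $X_1$ is an exact symmetry.

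\medskip
Call a step \emph{classical} if it is algebraic, or if it has the form (\ref{ode}) where $Y$ has a nonconstant first integral in $L_{i-1}$. This includes quadratures and linear ODE's with respect to any coordinate already constructed, the others being parameters. It also includes the determination of first integrals of systems of order less than $q$ depending on parameters.

\head{Corollary 2.} {\it A generic system can be brought to the pattern $G$ by classical steps if and only if $d(G)=0$.}

\medskip
Sufficiency follows from Theorem 1. For necessity we show by induction that all the steps are free. If those leading to $L_{i-1}$ are free, then $D$ has no nonconstant first integral in $L_{i-1}$. Otherwise this integral, together with $t$ and $q-1$ of the $u_a$, would attain a pattern of defect $1$ at cost $0$. So the field $Y$ of the next step is not parallel to $D$, and this step is free too.

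\medskip
Theorem 3 has also a consequence for non-generic systems. Write the equations of a procedure, and the numerators and denominators of $\eta,w_a$, as polynomials over $\C$ in $t,u$ and the derivatives of $F$ and of the unknowns. Say that the procedure has \emph{size} at most $s$ if the total number of unknowns and all orders and degrees are at most $s$.

\head{Corollary 3.} {\it Given $S$, $G$ and $s$, there is a nonzero differential polynomial $\Pi$ over $k$ such that $\Pi(F)=0$ for every analytic system (\ref{class}) which attains $G$ by a procedure of size at most $s$ and cost less than $d(G)$. In particular, among polynomial systems of any sufficiently large degree, those admitting such a procedure lie in a proper algebraic subset.}

\medskip
To see this, regard the complex coefficients as further unknowns $c$ subject to $\pd_ic=0$. There are finitely many possible shapes of the procedure. Hence its existence, including the conditions on the determinants (\ref{char}) and on $M$, is expressed by one existential first-order formula in $F$, in the language of differential fields over $k$. If there were no $\Pi$, this formula would be consistent with each inequation $\Pi(F)\neq0$, and so, taking products, with any finite set of them. By the compactness theorem it would hold for a generic $F$ in some differential field. Since the $c$ are adjoined by free steps, this contradicts the lower bound in Theorem 3. The last assertion follows because polynomials whose degree is at least the order of $\Pi$ realize all jets of that order.

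\section{The case of autonomous systems}

An autonomous system is not generic in the above sense, and for it one usually asks for $\eta=t$ and $w=w(u)$. Let then $q\geq2$, and modify the definitions by taking $k=\C(u)$, only the derivations $\pd_1,\dots,\pd_q$, and
\[
D=\sum_af_a\pd_a,\qquad\chi=\sum_af_ap_a .
\]
The proofs of (\ref{bez})--(\ref{var}) and of the lower bound in Theorem 3 are unchanged, with $\rho=1$, $E=D$, and the terms containing $X_0$ or $\delta\eta$ omitted.

For the upper bound we must avoid functions of $t$. Work near a point where $f\ne0$, in coordinates $x$ centred there such that $D=\pd/\pd x_1$. If $d=d(G)=q$, take $w=x$, which has cost $q$ and gives $M=0$. Otherwise put $n=q-d$ and adjoin only the $d$ first integrals $x_{n+1},\dots,x_q$. The function
\[
y=\frac{x_1^n}{n!}+\sum_{j=2}^n\frac{x_1^{j-2}}{(j-2)!}\,x_j
\]
is such that $y,Dy,\dots,D^{n-1}y$ have differentials $dx_2,\dots,dx_n,dx_1$ at the origin. This property depends only on the $n$-jet of $y$. We may thus replace $y$ by its Taylor polynomial of degree $n$ in $u$, which belongs to $k$. The functions $w_a=\psi_a(D)y$, $a\in R$, complete the first integrals to coordinates and satisfy $\dot w_a=\nu_aw_a+w_{\pi(a)}$ for $a\neq o$. Hence:

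\head{Theorem 4.} {\it For a generic autonomous system and time-independent changes of variables, every procedure attaining $G$ has cost at least $d(G)$. This bound is reached whenever $G$ allows each variable to occur in its own equation.}

\section{Examples}

\head{Example 1.} Consider the Lorenz system
\[
\dot u_1=s(u_2-u_1),\qquad \dot u_2=ru_1-u_2-u_1u_3,\qquad \dot u_3=u_1u_2-bu_3
\]
in the region $u_1\ne0$. The variables $z=u_1$, $w_1=u_2-u_1$, $w_2=(r-1-u_3)u_1$ are adapted to the $\La$-symmetry $X=\pd_1+\pd_2+u_1^{-1}(r-1-u_3)\pd_3$. They give a variant of the known third-order form \cite{ELH}:
\[
\dot z=sw_1,\qquad \dot w_1=w_2-(s+1)w_1,
\]
\[
\dot w_2=\frac{sw_1w_2}{z}-z^2(z+w_1)+b\big((r-1)z-w_2\big).
\]
Only one equation contains $z$. By Theorem 1 this can be achieved for every DS without integration. It looks like the reduction produced by a $\la$-symmetry, where the one equation containing $z$ is the equation for $z$ itself, and the two situations are treated alike in Example 3 of \cite{Ci}. Corollary 1(b) separates them: for generic systems their costs are $0$ and $q-1$.

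\head{Example 2.} The optimal forms need not be chains. For an equation $y^{(3)}=F(t,y,\dot y,\ddot y)$, take the tree $3\to1$, $3\to2$, with $\nu_1=0$, $\nu_2=1$. Formula (\ref{w}) gives $w_1=\dot y-y$, $w_2=e^{-t}\dot y$, $w_3=\ddot y-\dot y$, and
\[
\dot w_1=w_3,\qquad\dot w_2=e^{-t}w_3,\qquad\dot w_3=g(t,w_1,w_2,w_3).
\]
There are $2q-1=5$ occurrences of the dependent variables. For generic $F$, no sequence of classical steps leads to four.

\head{Example 3.} For $\ddot y=F(t,y,\dot y)$, the field $\pd/\pd y+\la\,\pd/\pd\dot y$ is a $\la$-symmetry when $D\la+\la^2=F_y+\la F_{\dot y}$. This is a step of cost $1$, which for generic $F$ is optimal by Corollary 1(c). Suppose instead that we only want to remove the first derivative, i.e.\ to reach $w''=g(\eta,w)$ with $\eta,w$ functions of $t,y,\dot y$. The pattern $1\rightleftarrows2$ has no complete vertex, so for generic $F$ this costs at least $2$, as much as the complete integration. The first Painlev\'e equation $\ddot y=6y^2+t$ has this form and is nevertheless irreducible \cite{Ca}. The obstruction found here is therefore not a consequence of irreducibility.

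\head{Example 4.} Let the $a$-th equation be allowed to contain $w_b$ for $b\le a+1$. The defect is $0$. If only $b\le a$ is allowed, it becomes $q-1$. For nearest-neighbour coupling, $|a-b|\le1$, the defect is $0$ when $q\le3$ and $q$ when $q\geq4$. Finally, forbidding only the $q$ diagonal entries of $M$ gives defect $q$, although $(q-1)^2$ suitably placed entries can be removed for free.

\section{Concluding remarks}

The lower bound uses the absence of a variable from the $a$-th equation to show that $\gamma_a$ is a torsion element. The same holds if $g_a$, as a function of $\eta,w$, satisfies any nontrivial polynomial differential equation over $\C(\eta,w)$. Indeed, take such an equation of least degree in the derivatives of $g_a$ and apply $\td$, which annihilates $\eta,w$ and commutes with all the $X_i$. One obtains a nonzero operator annihilating $\gamma_a$. The proof of Theorem 3, with $U=\{1,\dots,q\}$, then shows that imposing some equation of this kind on every $g_a$ costs at least $q$. This applies, for example, to making each equation of a generic system linear or polynomial in one of the variables.

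Two questions are left open. For autonomous systems and patterns lacking some loops, Theorem 4 gives in general only a lower bound. For an individual polynomial system the cost of $G$ may be smaller than $d(G)$, as it is for the systems which symmetry methods are designed to detect. Corollary 3 shows that such systems are exceptional when the size of the procedure is bounded and the degree is large. We do not know whether the cost equals $d(G)$ for the general polynomial system of a fixed large degree when the size is unrestricted.

\end{document}
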